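\documentclass[11pt, oneside]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\NP{\ensuremath{\mathbf{NP}}}
\def\RP{\ensuremath{\mathbf{RP}}}
\def\BPP{\ensuremath{\mathbf{BPP}}}
\def\Ptime{\ensuremath{\mathbf{P}}}
\def\numP{\textup{\#}\mathbf{P}}
\def\Rset{\mathbb{R}}
\def\Zset{\mathbb{Z}}
\def\rme{\mathrm{e}}
\def\eps{\varepsilon}
\def\nBIS{\textsc{\#BIS}}
\def\nPolytopeVertices{\textsc{\#Vertices of a 0/1 Polytope}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\let\phi=\varphi

\title{Approximate counting of vertices of 0/1 polytopes:\\ hardness up to ratio $(5/4)^n$}
\author{Claude}
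\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Jerrum proved that the number of vertices of a 0/1 polytope, given by linear inequalities in $n$ variables, has no FPRAS unless $\RP=\NP$. We prove that this number is $\NP$-hard to approximate even within ratio $(5/4-\eps)^n$, where $2^n$ is trivial. The proof uses the recent Unique Games Theorem. Without that theorem we obtain ratio $1.12^n$, and show that the logarithm of the number of vertices is $\NP$-hard to approximate within any constant factor.
\end{abstract}

\section{Introduction}

A 0/1 polytope is the convex hull of a subset of $\{0,1\}^n$. We ask how well the size of that subset can be estimated from a list of inequalities that define the polytope.
\begin{description}[itemsep=0pt]
\item [Problem:] \nPolytopeVertices.
\item [Instance:] A system $Ax\leq b$ of rational linear inequalities in $n$ variables.
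\item [Promise:] The solution set $P\subseteq\Rset^n$ is a 0/1 polytope.
\item [Output:] $v(P)$, the number of vertices of $P$.
\end{description}
Throughout, $n$ counts every variable of the system, and the promise applies to all of them. An algorithm has \textit{ratio} $\rho$ if its output $Z$ satisfies $v(P)\leq Z\leq\rho\,v(P)$ with probability at least $\frac34$. Ratio $2^n$ is trivial, as linear programming decides whether $P$ is empty.

Guo and Jerrum~\cite{GJ26} showed that the problem is hard for $\numP$ under approximation-preserving (AP-) reductions, and so has no fully polynomial randomised approximation scheme (FPRAS) unless $\RP=\NP$. Applied to Cartesian powers of $P$, their theorem excludes ratio $2^{n^{1-\eps}}$ for every $\eps>0$. It leaves room for ratio $(1+\eps)^n$, and for accurate estimates of $\ln v(P)$. We exclude both. Our main result is an exponential lower bound with an explicit base.

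\begin{theorem}\label{thm:main}
For every sufficiently small $\eps>0$, it is $\NP$-hard to distinguish instances of \nPolytopeVertices{} with
\[
 v(P)\geq\big(\tfrac54\cdot4^{1/5}-\eps\big)^n
 \qquad\text{from those with}\qquad
 v(P)\leq\big(4^{1/5}+\eps\big)^n .
\]
Consequently, no polynomial-time algorithm has ratio $(\frac54-\eps)^n$ unless $\RP=\NP$.
\end{theorem}

The reduction starts from unique games. Their hardness was conjectured by Khot~\cite{Khot} and is proved in a 2026 preprint of OpenAI~\cite{UGT}. A reader who prefers not to rely on that preprint may read Theorem~\ref{thm:main} as conditional on Khot's conjecture. Our second result does not depend on it.

\begin{theorem}\label{thm:second}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item For every $\eps>0$ there is $\gamma>0$ such that it is $\NP$-hard to distinguish instances with $v(P)\geq\rme^{\gamma n}$ from those with $1\leq v(P)\leq\rme^{\eps\gamma n}$. Thus $\ln v(P)$ cannot be approximated within any constant factor in polynomial time unless $\RP=\NP$.
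\item No polynomial-time algorithm has ratio $1.12^n$ unless $\RP=\NP$.
\end{enumerate}
\end{theorem}

Part~(a) says that even an estimate between $v(P)^{1/100}$ and $v(P)^{100}$ is out of reach. Each theorem implies that of~\cite{GJ26}, since an $\NP$ oracle suffices to approximate any function in $\numP$ (see~\cite{Relative}). The reductions are deterministic, so a deterministic algorithm would give $\Ptime=\NP$. The hard instances are also sparse. They have $O(n)$ inequalities, each involving $O(1)$ variables and having integer coefficients of size $O(1)$, where the constants depend on~$\eps$.

The base $\frac54$ cannot be raised very far. An estimator of Barvinok and Samorodnitsky~\cite{BS} achieves ratio $O((\rme/2)^n)$, as we explain in \S\ref{sec:limits}. So, if $\RP\neq\NP$, the optimal base lies between $1.25$ and $\rme/2=1.359\ldots$. We have not closed this gap. We do prove that $\frac54$ is exactly the limit for gadgets of the kind used here.

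The difficulty in any such reduction is that linear optimisation over $P$ is easy, so the hardness has to come from the count alone. In \S\ref{sec:reduction} we attach gadgets to an order polytope. Each gadget reads the difference of two coordinates, and has many vertices when the difference is $\pm1$ and far fewer when it is~$0$. The convex hull of these few vertices is nonetheless large enough that no fractional vertex appears. The vertex count then measures how many pairs of coordinates can be made unequal simultaneously. In \S\ref{sec:split} we show that it is hard to tell ``almost all'' from ``almost none''.

Several ingredients come from earlier work. The polytope of~\cite{GJ26} is also built from blocks with three levels, namely the three layers of the square $\{0,1\}^2$. Our gadget adapts a random construction by which Kwok, Lau and Tung~\cite{KLT} obtained 0/1 polytopes with poor vertex expansion. The layered long codes of \S\ref{sec:split} are in the spirit of reductions for precedence constraints by Bansal and Khot~\cite{BK} and Svensson~\cite{Svensson}, and we decode them by the influence method of~\cite{KKMO,DMR}.

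Our results say nothing about totally unimodular systems. Among those, transposes of network matrices give a problem equivalent to $\nBIS$, counting independent sets in bipartite graphs~\cite{GJ23}. For network matrices themselves, Chen and Liu~\cite[Corollary~C.23]{CL} have recently given an FPRAS.

\subsection{Statement of AI use}
This paper, including its proofs, was produced by an AI system.

\section{The reduction}\label{sec:reduction}

Let $h(t)=-t\ln t-(1-t)\ln(1-t)$. Fix rationals $0\leq p<q\leq1$, and define $\phi$ on $\{-1,0,1\}$ by
\begin{equation}\label{eq:phi}
 \phi(-1)=h(p),\qquad
 \phi(0)=h\Big(\frac{p+q}2\Big)-(q-p)\ln2,\qquad
 \phi(1)=h(q).
\end{equation}
All three values lie in $[0,\ln2]$. For $\phi(0)\geq0$, apply concavity of $h$ to $\frac{p+q}2=(q-p)\cdot\frac12+p\cdot1+(1-q)\cdot0$.

We begin with the gadget. As in~\cite{KLT}, it consists of two complete layers of the cube and a random part of the layer halfway between them.

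\begin{lemma}\label{lem:gadget}
For every $\delta>0$ there are $k\geq1$ and non-empty sets $Y_{-1},Y_0,Y_1\subseteq\{0,1\}^k$ such that $\big|k^{-1}\ln|Y_j|-\phi(j)\big|\leq\delta$ for each $j$, and
\begin{equation}\label{eq:mid}
 \tfrac12(u+w)\in\conv Y_0,\quad\text{for all $u\in Y_{-1}$ and $w\in Y_1$}.
\end{equation}
\end{lemma}

\begin{proof}
Take $k$ large, with $pk$ and $qk$ even integers. Let $Y_{-1}$, $W$ and $Y_1$ consist of all vectors of Hamming weight $pk$, $(p+q)k/2$ and $qk$, respectively. Put $d=(q-p)k$, $B=\binom d{d/2}$ and $\theta=8k^2/B$. For large $k$ we have $\theta\leq\frac12$. Form $Y_0$ by keeping each point of $W$ independently with probability~$\theta$.

Half-spaces in $\Rset^k$ have VC-dimension $k+1$, so by the Sauer--Shelah lemma they cut out at most $(2^k+1)^{k+1}\leq2^{(k+1)^2}$ subsets of $W$. The probability that $Y_0$ misses some such subset of size at least $B/2$ is therefore at most $2^{(k+1)^2}\rme^{-4k^2}<\frac12$. By Markov's inequality, $|Y_0|\leq2\theta|W|$ with probability at least~$\frac12$. Hence some $Y_0$ of size at most $2\theta|W|$ meets every closed half-space that contains at least $B/2$ points of~$W$. Add points of $W$ until $|Y_0|=\lfloor2\theta|W|\rfloor$. Stirling's formula now gives $\ln|Y_j|=\phi(j)k+O(\log k)$ for each~$j$.

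We verify \eqref{eq:mid} first when $u\leq w$ coordinatewise. There are $B$ points $y\in W$ with $u\leq y\leq w$, and they form a set that is symmetric about $\frac12(u+w)$. Every closed half-space containing this midpoint contains at least half of them, and so meets $Y_0$. By the separation theorem, the midpoint lies in $\conv Y_0$.

In general, suppose that there are $r$ coordinates in which $u$ is $1$ and $w$ is $0$. Then $u$ and $w$ differ on a set $\Delta$ of $d+2r$ coordinates. Choose a uniformly random partition of $\Delta$ into parts of sizes $r$, $r$ and $d$. Let $(u',w')$ take the values $(1,1)$, $(0,0)$ and $(0,1)$ on these parts, and agree with $(u,w)$ outside~$\Delta$. Then $u'\in Y_{-1}$, $w'\in Y_1$, $u'\leq w'$ and $\Ex(u'+w')=u+w$. So $\frac12(u+w)$ is an average of midpoints that we have already placed in $\conv Y_0$.
\end{proof}

A \textit{pair system} $\mathcal D$ consists of a directed graph $(V,F)$ and a non-empty list $(u_1,v_1),\ldots,(u_N,v_N)$ of pairs of vertices, with repetitions allowed. Call $x\in[0,1]^V$ \textit{monotone} if $x_u\leq x_v$ for every arc $(u,v)\in F$, and write $s_i(x)=x_{u_i}-x_{v_i}$. A binary vector $x$ \textit{splits} the $i$th pair if $s_i(x)\neq0$. Define
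\[
 \val(\mathcal D)=\max\Big\{\frac1N\sum_{i=1}^N\phi(s_i(x)):\ x\in\{0,1\}^V\text{ is monotone}\Big\}.
\]

\begin{lemma}\label{lem:reduction}
Fix $p$, $q$ and a rational $\delta>0$. Given a pair system $\mathcal D$, one can construct in polynomial time a system of inequalities, in some number $n$ of variables, that defines a non-empty 0/1 polytope $P$ with
\[
 \Big|\frac{\ln v(P)}n-\val(\mathcal D)\Big|\leq2\delta.
\]
There are $O(n)$ inequalities, each involving $O(1)$ variables and having integer coefficients of size $O(1)$.
\end{lemma}

\begin{proof}
Take the sets given by Lemma~\ref{lem:gadget}, and let
\[
 G=\conv\big\{(j,y):j\in\{-1,0,1\},\ y\in Y_j\big\}\subseteq\Rset^{1+k}.
\]
This polytope does not depend on $\mathcal D$, so a description of it by integer inequalities can be built into the reduction. We claim that
\begin{equation}\label{eq:slice}
 (s,y)\in G\quad\text{implies}\quad y\in|s|\conv Y_{\sgn s}+(1-|s|)\conv Y_0.
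\end{equation}
Suppose that $s\geq0$; the other case is symmetric. Write $y$ as a convex combination $\sum_j\lambda_jy_j$, where $y_j\in\conv Y_j$ and $\lambda_1-\lambda_{-1}=s$. Then
\[
 y=sy_1+\lambda_0y_0+2\lambda_{-1}\cdot\tfrac12(y_{-1}+y_1).
\]
Averaging \eqref{eq:mid} shows that $\frac12(y_{-1}+y_1)\in\conv Y_0$. Since $\lambda_0+2\lambda_{-1}=1-s$, this proves \eqref{eq:slice}.

Put $M=\lceil(|V|+|F|)/\delta\rceil$. The variables of $P$ are $x\in\Rset^V$ and blocks $y^{i,l}\in\Rset^k$, for $i\in[N]$ and $l\in[M]$. The constraints are
\begin{align*}
 0\leq x_v\leq1,&\quad\text{for all $v\in V$};\\
 x_u\leq x_v,&\quad\text{for all $(u,v)\in F$};\\
 (x_{u_i}-x_{v_i},\,y^{i,l})\in G,&\quad\text{for all $i\in[N]$ and $l\in[M]$}.
\end{align*}
Thus $n=|V|+n_0$, where $n_0=NMk$ and $|V|+|F|\leq\delta n_0$. The system has the stated form.

To see that $P$ is a 0/1 polytope, we express an arbitrary point $(x,y)\in P$ as the expectation of a random binary point $(\hat x,\hat y)\in P$. Choose $t$ uniformly from $(0,1]$, and set $\hat x_v=1$ if $x_v\geq t$ and $\hat x_v=0$ otherwise. This is the usual rounding for order polytopes. The vector $\hat x$ is monotone and has expectation~$x$. Moreover, $s_i(\hat x)$ equals $\sgn s_i(x)$ with probability $|s_i(x)|$, and equals $0$ otherwise. By \eqref{eq:slice}, for each $i$ and $l$ we can then draw $\hat y^{i,l}$ from a distribution on $Y_{s_i(\hat x)}$ in such a way that $\Ex\hat y^{i,l}=y^{i,l}$. The point $(\hat x,\hat y)$ satisfies all the constraints, as required.

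The vertices of $P$ are therefore exactly its binary points. A binary vector in $\conv Y_j$ belongs to $Y_j$, so \eqref{eq:slice} gives
\[
 v(P)=\sum_{\text{monotone }x\in\{0,1\}^V}\ \prod_{i=1}^N|Y_{s_i(x)}|^M.
\]
The sum has between $1$ and $2^{|V|}$ terms. Hence
\[
 n_0(\val(\mathcal D)-\delta)\leq\ln v(P)\leq|V|\ln2+n_0(\val(\mathcal D)+\delta).
\]
The estimate in the lemma follows, because $0\leq\val(\mathcal D)\leq\ln2$ and $|V|\leq\delta n$.
\end{proof}

The remaining ingredient is purely combinatorial, and is proved in \S\ref{sec:split}.

\begin{lemma}\label{lem:split}
For every $0<\eta<\frac12$, it is $\NP$-hard to distinguish pair systems in which some monotone binary vector splits at least $(1-\eta)N$ pairs from those in which every monotone binary vector splits at most $\eta N$ pairs.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p=\frac15$ and $q=\frac45$. Then $\phi(0)=\ln4^{1/5}$ and $\phi(\pm1)=\ln(\frac54\cdot4^{1/5})$. In the first case of Lemma~\ref{lem:split} we have $\val(\mathcal D)\geq\phi(1)-\eta$, and in the second $\val(\mathcal D)\leq\phi(0)+\eta$. Lemma~\ref{lem:reduction}, with $\eta$ and $\delta$ small enough, gives the first assertion.

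The quotient of the two bases in that assertion tends to $\frac54$ as $\eps\to0$. So a polynomial-time algorithm with ratio $c^n$, for any constant $c<\frac54$, would solve an $\NP$-hard problem with bounded error. This gives $\NP\subseteq\BPP$, which is well known to imply $\RP=\NP$.
\end{proof}

Lemma~\ref{lem:split} is the only place where we need the preprint~\cite{UGT}. An asymmetric choice of $p$ and $q$ lets us start from independent sets instead. Let $c=1-1/\sqrt2$. For every small $\eta>0$, it is $\NP$-hard to distinguish $N$-vertex graphs with an independent set of size at least $(c-\eta)N$ from those with none larger than $\eta N$. Khot, Minzer and Safra~\cite{KMS17} derived this from a hypothesis on Grassmann graphs, and it became unconditional with the proof of the 2-to-2 Games Theorem~\cite{DKKMS,KMS23}.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Given a graph $H$ on $[N]$, form a pair system with $2N$ distinct vertices $u_i,v_i$, with pairs $(u_i,v_i)$, and with arcs $(u_i,v_j)$ and $(u_j,v_i)$ for each edge $\{i,j\}$ of~$H$. Let $x$ be monotone and binary. If $s_i(x)=1$, then $x_{v_j}=1$ for every neighbour $j$ of~$i$. So $\{i:s_i(x)=1\}$ is independent. Conversely, given an independent set $I$, set $(x_{u_i},x_{v_i})=(1,0)$ for $i\in I$ and $(x_{u_i},x_{v_i})=(0,1)$ for $i\notin I$. This vector is monotone.

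Suppose that $\phi(1)\geq\phi(-1)$, as will be the case below. By Lemma~\ref{lem:reduction}, it is $\NP$-hard to distinguish
\begin{align}
 n^{-1}\ln v(P)&\geq c\,\phi(1)+(1-c)\phi(-1)-\eta-2\delta\label{eq:yes}\\
 \text{from}\qquad n^{-1}\ln v(P)&\leq\max\{\phi(-1),\phi(0)\}+\eta+2\delta.\label{eq:no}
\end{align}

For (a), take $p=0$, $q=1-\delta$ and $\eta=\delta$. Then $\phi(-1)=0$, $\phi(0)\leq\delta\ln2$ and $\phi(1)\geq\delta\ln(1/\delta)$. The right-hand side of \eqref{eq:yes} is at least $\gamma=\delta(c\ln(1/\delta)-3)$, and that of \eqref{eq:no} is at most $4\delta$. For small enough $\delta$ we have $4\delta\leq\eps\gamma$.

For (b), take $p=\frac2{25}$ and $q=\frac35$. To five decimal places, $\phi(-1)=0.27877$, $\phi(0)=0.28060$ and $\phi(1)=0.67301$. For small $\eta$ and $\delta$, the right-hand sides differ by more than $0.1135>\ln1.12$.
\end{proof}

\section{Splitting pairs}\label{sec:split}

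The proof of Lemma~\ref{lem:split} uses two known results.

A \textit{unique game} consists of a multigraph without loops or isolated vertices, and a permutation $\pi_e$ of $[R]$ for each oriented edge~$e$. The two orientations of an edge carry inverse permutations. A labelling $\ell$ of the vertices by $[R]$ \textit{satisfies} the edge $e$ from $v$ to $u$ if $\ell(u)=\pi_e(\ell(v))$. The \textit{value} of the game is the largest fraction of edges satisfied by a labelling. The Unique Games Theorem~\cite{UGT} states that for every $0<\zeta<\frac12$ there is an $R$ for which it is $\NP$-hard to distinguish value at least $1-\zeta$ from value at most~$\zeta$.

The second result is due to Dinur, Mossel and Regev~\cite{DMR}. For $z,z'\in\Zset_Q^R$ and a permutation $\pi$ of $[R]$, write $z'\sim_\pi z$ if $z'_{\pi(a)}-z_a\in\{-1,0,1\}$ for every $a\in[R]$. Expectations over $\Zset_Q^R$ are uniform.

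\begin{lemma}\label{lem:lists}
For every $Q\geq4$ and $0<\tau<1$ there is an integer $C\geq1$ with the following property. For every $R$, one can assign to each $f:\Zset_Q^R\to\{0,1\}$ a set $\Lambda(f)\subseteq[R]$ of size at most $C$, so that
\[
 \pi(\Lambda(g))\cap\Lambda(f)\neq\emptyset
\]
whenever $\Ex f\geq\tau$, $\Ex g\leq1-\tau$, and $f(z')\leq g(z)$ for all $z'\sim_\pi z$.
\end{lemma}

\begin{proof}
Let $K$ be a symmetric Markov operator on $\Zset_Q$ whose non-trivial eigenvalues have absolute value less than~1. Theorem~3.1 of~\cite{DMR} gives constants $d$ and $\kappa>0$, depending only on $K$ and $\tau$, such that the following holds. If $f_1,f_2:\Zset_Q^R\to[0,1]$ have means at least $\tau$ and $\langle f_1,K^{\otimes R}f_2\rangle=0$, then some coordinate $a$ has low-degree influence $I_a^{\leq d}$ at least $\kappa$ on both functions. (The Gaussian lower bound in that theorem is bounded away from zero when both means are at least~$\tau$.) These influences satisfy $\sum_aI_a^{\leq d}(f)\leq d$ and $I_a^{\leq d}(1-f)=I_a^{\leq d}(f)$.

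Let $K$ add a uniformly random element of $\{-1,0,1\}$. Put $\Lambda(f)=\{a:I_a^{\leq d}(f)\geq\kappa\}$ and $C=\lceil d/\kappa\rceil$. Now apply the statement above to $f_2=1-g$ and to $f_1(z)=f(z')$, where $z'_{\pi(a)}=z_a$ for all~$a$.
\end{proof}

We shall stack copies of $\Zset_Q^R$ in layers, with arcs from each layer to the next. The density of ones in a monotone vector can only grow from layer to layer. If the game has high value, the density can stay near $\frac12$ while almost all pairs are split. If the game has low value, every layer with many split pairs forces the density to grow by a definite amount, and so there are few such layers.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
It suffices to prove the lemma with a rational probability distribution on the pairs in place of a list. Indeed, take $\eta$ rational and suppose there are $N_0$ pairs. List a pair of probability $w$ exactly $\lceil wN_0/\eta\rceil$ times. Then a set of pairs of probability at most $\eta$ occupies at most a fraction $2\eta$ of the list, and $\eta$ is arbitrary.

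Set $L=\lceil8/\eta\rceil$ and $\tau=\eta/16$, and choose an even integer $Q\geq8L/\eta$. Take $C$ from Lemma~\ref{lem:lists}, and set
\[
 D=\lceil2C/\tau^2\rceil,\qquad
 \zeta=\min\Big\{\frac{\tau^2}{8C^3},\ \frac{\eta}{4D^L}\Big\}.
\]
We reduce from unique games with this~$\zeta$. All these parameters, and $R$, are constants.

\medskip\noindent\textit{The construction.}
A \textit{$0$-tree} rooted at a vertex $v$ of the game is $v$ itself. A \textit{$(t+1)$-tree} rooted at $v$ is a sequence
\begin{equation}\label{eq:tree}
 T=\big((e_1,T_1),\ldots,(e_D,T_D)\big),
\end{equation}
where each $e_j$ is an oriented edge leaving $v$, and $T_j$ is a $t$-tree rooted at the head of~$e_j$. A random $(t+1)$-tree rooted at $v$ is obtained by choosing the $D$ entries independently, with $e_j$ uniform and $T_j$ random. If no root is specified, it is chosen with probability proportional to its degree. In that case each $e_j$ is a uniformly random oriented edge, and each $T_j$ is a random $t$-tree.

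The vertices of the pair system are the $(T,z)$, where $T$ is a $t$-tree with $0\leq t\leq L$, and $z\in\Zset_Q^R$. For $T$ as in \eqref{eq:tree}, there is an arc from $(T_j,z')$ to $(T,z)$ whenever $z'\sim_{\pi_{e_j}}z$. To sample a pair, choose $t\in\{0,\ldots,L-1\}$ uniformly, a random $t$-tree $T$ and a uniform $z$, and take
\[
 \big((T,z),\ (T,z+\tfrac Q2\mathbf 1)\big).
\]
As $D$ and $L$ are constants, the system and the distribution can be computed in polynomial time.

\medskip\noindent\textit{Games of value at least $1-\zeta$.}
Fix an optimal labelling $\ell$. Call a tree \textit{good} if $\ell$ satisfies every edge occurring in it, at any depth. A $t$-tree has $D+\cdots+D^t\leq2D^L$ edge occurrences. So a random $t$-tree is good with probability at least $1-2D^L\zeta\geq1-\eta/2$.

Let $I_t=\{-t,\ldots,\frac Q2-1+t\}\subseteq\Zset_Q$. For a good $t$-tree $T$ rooted at $v$, set $x_{(T,z)}=1$ if $z_{\ell(v)}\in I_t$, and $x_{(T,z)}=0$ otherwise. For every other tree, set $x_{(T,z)}=1$ for all~$z$.

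To check monotonicity, consider an arc from $(T_j,z')$ to $(T,z)$ with $x_{(T_j,z')}=1$, where $T_j$ is a $t$-tree and $e_j$ goes from $v$ to~$u$. We may assume that $T$ is good. Then $T_j$ is good and $e_j$ is satisfied, so $z'_{\pi_{e_j}(\ell(v))}=z'_{\ell(u)}\in I_t$. It follows that $z_{\ell(v)}\in I_{t+1}$, that is, $x_{(T,z)}=1$.

For all but $4t$ residues $r$, exactly one of $r$ and $r+\frac Q2$ belongs to $I_t$. So a random pair on a good $t$-tree is split with probability $1-4t/Q\geq1-\eta/2$. Altogether, $x$ splits a random pair with probability at least $1-\eta$.

\medskip\noindent\textit{Games of value at most $\zeta$.}
Let $x$ be any monotone binary vector. Write $f_T(z)=x_{(T,z)}$ and $m(T)=\Ex_zf_T(z)$. Fix $t<L$, and let $T$ be a random $(t+1)$-tree, written as in \eqref{eq:tree}. Put $\Lambda_j=\pi_{e_j}^{-1}(\Lambda(f_{T_j}))$, and call $j$ \textit{matched} if $\Lambda_j$ meets $\Lambda(f_T)$. Monotonicity gives $m(T_j)\leq m(T)$ for every $j$, and Lemma~\ref{lem:lists} gives
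\begin{equation}\label{eq:unmatched}
 m(T_j)(1-m(T))\leq\tau,\quad\text{for every unmatched $j$}.
\end{equation}

We first show that few indices are matched. Let $\beta=\Pr[\Lambda_1\cap\Lambda_2\neq\emptyset]$. Label the vertices $v$ of the game independently, using for each one of the following two rules with equal probability.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Choose a random $t$-tree $T'$ rooted at $v$, and a uniform label from $\Lambda(f_{T'})$.
\item Choose a uniform edge $e'$ leaving $v$, a random $t$-tree $T''$ rooted at its head, and a uniform label from $\pi_{e'}^{-1}(\Lambda(f_{T''}))$.
\end{enumerate}
If the set in question is empty, use any label. Let $e$ be a uniformly random oriented edge. With probability $\frac14$, its head uses rule~(i) and its tail uses rule~(ii). Given this, $(e,T')$ and $(e',T'')$ have the same joint distribution as $(e_1,T_1)$ and $(e_2,T_2)$. So $e$ is satisfied with probability at least $\beta/(4C^2)$, and hence $\beta\leq4C^2\zeta$.

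Let $J$ be the number of matched indices. Assign to each matched $j$ an element of $\Lambda_j\cap\Lambda(f_T)$. At most $C$ elements are used. By the Cauchy--Schwarz inequality, at least $J^2/C$ ordered pairs $(j,j')$, including those with $j=j'$, have $\Lambda_j\cap\Lambda_{j'}\neq\emptyset$. Therefore
\begin{equation}\label{eq:matched}
 \Big(\frac{\Ex J}D\Big)^2\leq\frac{\Ex[J^2]}{D^2}\leq C\Big(\frac1D+\beta\Big)\leq\frac CD+4C^3\zeta\leq\tau^2.
\end{equation}

Now let $\bar m=D^{-1}\sum_jm(T_j)$. Using $0\leq\bar m\leq m(T)\leq1$, then concavity of $r(1-r)$ and \eqref{eq:unmatched}, we obtain
\begin{align*}
 m(T)-\bar m&\geq\bar m\,(m(T)-\bar m)=\bar m(1-\bar m)-\bar m(1-m(T))\\
 &\geq\frac1D\sum_{j=1}^Dm(T_j)(1-m(T_j))-\tau-\frac JD.
\end{align*}
Let $\mu_t$ and $\sigma_t$ be the expectations of $m$ and of $m(1-m)$ on a random $t$-tree. Taking expectations and using \eqref{eq:matched} gives $\mu_{t+1}-\mu_t\geq\sigma_t-2\tau$. Since $\mu_L-\mu_0\leq1$, it follows that $\sum_{t<L}\sigma_t\leq1+2\tau L$.

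A split pair contains both a zero and a one. So a random pair on a given tree $T$ is split with probability at most $2\min\{m(T),1-m(T)\}\leq4m(T)(1-m(T))$. The overall probability that $x$ splits a random pair is thus at most
\[
 \frac4L\sum_{t<L}\sigma_t\leq\frac4L+8\tau\leq\eta.\qedhere
\]
\end{proof}

\section{The base of the exponential}\label{sec:limits}

Integrality in Lemma~\ref{lem:reduction} used only the midpoint property \eqref{eq:mid}. One might hope to improve Theorem~\ref{thm:main} by choosing other sets with that property. The following inequality shows that the sets we used are asymptotically optimal.

\begin{proposition}\label{prop:BM}
If non-empty sets $Y_{-1},Y_0,Y_1\subseteq\{0,1\}^k$ satisfy \eqref{eq:mid}, then
$\sqrt{|Y_{-1}|\,|Y_1|}\leq(\frac54)^k\,|Y_0|$.
\end{proposition}

\begin{proof}
Let $0\leq p\leq q\leq1$. The tangent bound $h(t)\leq t\ln5+(1-t)\ln\frac54$ gives
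\begin{align*}
 h(p)+h(q)-2h\Big(\frac{p+q}2\Big)+2\ln2
 &=(p+q)\,h\Big(\frac p{p+q}\Big)+(2-p-q)\,h\Big(\frac{1-q}{2-p-q}\Big)\\
 &\leq(1+p-q)\ln5+(1-p+q)\ln\tfrac54,
\end{align*}
where a term with coefficient zero is omitted. Rearranging, and using symmetry, we find that for all $p,q\in[0,1]$,
\begin{equation}\label{eq:onedim}
 h\Big(\frac{p+q}2\Big)-|p-q|\ln2\geq\frac{h(p)+h(q)}2-\ln\frac54.
\end{equation}

Couple uniform vectors $U\in Y_{-1}$ and $W\in Y_1$ one coordinate at a time, in the manner of Knothe and Rosenblatt. That is, let $p_i=\Pr[U_i=1\mid U_{<i}]$ and $q_i=\Pr[W_i=1\mid W_{<i}]$, and, given $(U_{<i},W_{<i})$, draw $U_i$ and $W_i$ with these means so that they differ with probability $|p_i-q_i|$. By \eqref{eq:mid} there is a random $Z\in Y_0$ with $\Ex[Z\mid U,W]=\frac12(U+W)$. The chain rule for mutual information gives
\[
 \ln|Y_0|\geq I(Z;U,W)\geq\sum_{i=1}^kI(Z_i;U_i,W_i\mid U_{<i},W_{<i})
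 =\sum_{i=1}^k\Ex\Big[h\Big(\frac{p_i+q_i}2\Big)-|p_i-q_i|\ln2\Big].
\]
Now apply \eqref{eq:onedim}, and note that $\sum_i\Ex h(p_i)=\ln|Y_{-1}|$ and $\sum_i\Ex h(q_i)=\ln|Y_1|$.
\end{proof}

Finally, we justify the upper bound quoted in the introduction. Let $P$ be non-empty, with vertex set~$X$. Let $g_i=\ln(\xi_i/(1-\xi_i))$, where $\xi_1,\ldots,\xi_n$ are independent and uniform on $(0,1)$, and put $\Gamma=\Ex\max_{x\in P}\langle g,x\rangle$. Barvinok and Samorodnitsky show that $\ln v(P)\leq\Gamma$~\cite[Theorem~3.1]{BS}. They also show that polynomially many samples of the maximum determine $\Gamma$ within any constant additive error~\cite[\S2.5]{BS}, and here each sample is a linear program. For a bound in the other direction, recall that each $g_i$ is symmetric about zero. Condition on the $|g_i|$ and apply Jensen's inequality to the signs, to get
\[
 \Gamma\leq\Ex\ln\sum_{x\in X}\rme^{\langle g,\,x-\frac12\mathbf 1\rangle}
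 \leq\ln v(P)+n\Ex\ln\cosh(g_1/2)=\ln v(P)+n(1-\ln2).
\]
The last step uses $\cosh(g_1/2)=\frac12(\xi_1(1-\xi_1))^{-1/2}$. So their estimator has ratio $O((\rme/2)^n)$.

Where the optimal base lies in the interval $[\frac54,\frac{\rme}2]$ remains open. By Proposition~\ref{prop:BM}, raising the lower end will take more than a better choice of the three sets.

\end{document}
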